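# A converse to the Pieri rule for Petrie symmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg calls a symmetric function $f$ *MNable* if every product $fs_\mu$ has all its Schur coefficients in $\{0,1,-1\}$, and he asked which functions have this property. We attach to each pair of positive integers a polynomial with coefficients in the ring of symmetric functions. Evaluating it at $0$, $1$, $\infty$ and the primitive sixth roots of unity gives MNable functions, which we call *basic*. They include $h_n$, $e_n$, $p_n$ and the Petrie symmetric functions. Our main theorem is a converse: for every $c$ there is an $N$ such that $(h_c^\perp)^Nf$ is a linear combination of basic functions for every MNable $f$, whatever its degree. As consequences, MNable functions with bounded exponents and large degree lie in the span of the basic functions, and so do the components of any MNable power series of finite rank, up to monomials in boundedly many variables.

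**Keywords:** Schur functions, Petrie symmetric functions, Pieri rules, Murnaghan–Nakayama rule, Toeplitz minors.

## \*\*\*

The Pieri rules and the Murnaghan–Nakayama rule expand $h_ns_\mu$, $e_ns_\mu$ and $p_ns_\mu$ with coefficients $0$ and $\pm1$ only. Grinberg [G1] found the same behaviour in the Petrie symmetric function $G(k,n)$, the sum of the monomials of degree $n$ whose exponents are all less than $k$. He then asked for all symmetric functions with such a rule ([G1, §5.3], [G2, §8]).

We answer this question up to linear combinations and a bounded number of skewing operations. In that sense, every such rule comes from the series $(1-ut^a)/(1-vt^b)$ at one of five values of a parameter. The five values are explained by Cauchy's identity
$$x^5+y^5+w^5=5xyw(w^2-xy)\qquad\text{for }x+y+w=0,$$
because a sum of three numbers from $\{0,\pm1\}$ is divisible by $5$ only when it is zero.

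Section 1 fixes notation. Section 2 states the results, and Section 3 proves them. Section 4 describes what remains open.

### Remarks

**1.** The functions $G(k,n)$ first appeared in work of Doty and Walker [DW]; see also [FM]. The conjectures of Alexandersson and Bergeron recorded in [G1] were proved in [CCEFY] and [Q], respectively. The coefficients of $G(k,n)s_\mu$ were described combinatorially in [JJL] and [WEKS]. We know of no published converse to these rules.

**2.** Several of our ingredients have antecedents.

**(a)** The proof of Theorem 2.2 extends the graph-theoretic treatment of Petrie matrices in [GW] and [WEKS], and we claim no novelty for the case $b=1$. The case $a=b=1$ is the rule behind the characters of Hecke algebras [R]. The rule for $h_j[p_b]$ is in [DLT].

**(b)** Matrices whose nonzero minors are $\pm z^i(1-z)^j$, and their specialization at sixth roots of unity, are familiar from Whittle's work on matroids [W].

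**(c)** Lemma 3.1 is a standard kind of fact about Latin bitrades of order three; see [KP].

## 1. Notations

We follow [M] for standard facts.

- $\Lambda=\bigoplus_n\Lambda_n$ is the ring of symmetric functions over $\mathbb Z$, and $\langle\cdot,\cdot\rangle$ is the Hall inner product. The adjoint of multiplication by $g$ is $g^\perp$. We write $f[p_a]=f(x_1^a,x_2^a,\dots)$.

- $H(t)=\sum_k h_kt^k$, where $h_k=0$ for $k<0$. The antipode $\iota$ is the ring involution with $\iota(H)=1/H$.

- $\zeta=e^{i\pi/3}$, $\mathcal O=\mathbb Z[\zeta]$ and $\Lambda_{\mathcal O}=\mathcal O\otimes\Lambda$. The inner product is extended bilinearly. Nonzero elements of $\mathcal O$ have modulus at least $1$, with equality exactly for the sixth roots of unity. If $\alpha=\zeta^{\pm1}$, then $\alpha^2=\alpha-1$ and $1-\alpha=\bar\alpha$.

- $\mathcal D$ consists of $0$ and all $\pm s_{\lambda/\mu}$. It is closed under products and under $\iota$. Since $\langle fs_\mu,s_\lambda\rangle=\langle f,s_{\lambda/\mu}\rangle$, a function $f$ is MNable if and only if $\langle f,\mathcal D\rangle\subseteq\{0,\pm1\}$. This holds for $f$ if and only if it holds for each homogeneous component. We use the same definition for symmetric power series.

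- A *triangle* is a triple $x,y,w\in\mathcal D$ of the same degree with $x+y+w=0$. Its *quintic* is $\kappa=xyw(w^2-xy)$. When naming triangles, we ignore signs.

- For $k\ge1$ and a finite set $S$ of integers, the *ribbon* $r_k(S)$ is
$$r_k(S)=\sum(-1)^l\,h_{s_1}h_{s_2-s_1}\cdots h_{k-s_l},$$
summed over all $l\ge0$ and all choices of *cuts* $0<s_1<\dots<s_l<k$ in $S$. Up to sign, it is a ribbon Schur function. A *word* is a product of ribbons. Words lie in $\mathcal D$ and span $\Lambda$.

Directly from the definition,
$$r_k(S)=h_k-\sum_{s\in S,\ 0<s<k}r_s(S)\,h_{k-s},\tag{1}$$
$$r_k(S)-r_k(S\cup\{s\})=r_s(S)\,r_{k-s}(S-s)\qquad(0<s<k,\ s\notin S).\tag{2}$$
Thus (2) provides many triangles.

## 2. Theorems

### 2.1. Definitions

Fix positive integers $a,b$, and put $a'=a/\gcd(a,b)$ and $b'=b/\gcd(a,b)$. Let $(i_0,j_0),\dots,(i_m,j_m)$ be the nonnegative solutions of $ai+bj=n$, ordered so that $i_r=i_0+rb'$. If there are any, set
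$$P_{a,b,n}(z)=\sum_{r=0}^m T_rz^r,\qquad T_r=(-1)^{i_r}\,e_{i_r}[p_a]\;h_{j_r}[p_b].$$

**Definition 2.1.** The *basic functions* of degree $n$ are, for all choices of $(a,b)$,
$$T_0,\qquad T_m,\qquad \sum_rT_r,\qquad \sum_r\varepsilon_rT_r,$$
where $(\varepsilon_r)$ is any shift of the $6$-periodic sequence $1,1,0,-1,-1,0,\dots$.

### 2.2. A two-parameter Pieri rule

**Theorem 2.2.** Every Schur coefficient of $P_{a,b,n}(z)\,s_\mu$ is $0$ or has the form $\pm z^i(1-z)^j$. Consequently, all basic functions are MNable.

**Example 2.3.**

**(a)** For $(a,b)=(k,1)$ we have $T_0=h_n$ and $\sum_rT_r=G(k,n)$.

**(b)** Up to sign, $e_i[p_a]h_j[p_b]$ is basic whenever $\min(ai,bj)<\operatorname{lcm}(a,b)$. This covers $e_n$, $p_n$, and $p_ap_b$ for $a\ne b$.

**(c)** For $a=b=1$, a basic function of the last kind is
$$s_{(n)}-s_{(n-1,1)}+s_{(n-3,1^3)}-s_{(n-4,1^4)}+s_{(n-6,1^6)}-\cdots.$$

### 2.3. The converse

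Let $\mathcal B$ be the $\mathbb Q$-span of the basic functions. The following is our main result.

**Theorem 2.4.** For every $c\ge1$ there is an $N$ with the following property. If $f$ is MNable, and $g_1,\dots,g_N\in\Lambda$ are homogeneous with degrees between $1$ and $c$, then
$$(g_1g_2\cdots g_N)^\perp f\in\mathcal B.$$

The number $N$ does not depend on $f$ or on its degree. For $c=1$, the theorem says that there is an absolute constant $N$ such that every MNable virtual character of $S_n$ restricts to a combination of basic ones on $S_{n-N}$.

### 2.4. Consequences

Call $f$ *stable* if there is a $c$ such that, for every $N$, we have $f=(h_c^\perp)^Nf_N$ for some MNable $f_N$. For instance, $G(k,n)=h_1^\perp G(k,n+1)$ for $k\ge2$.

**Corollary 2.5.** The stable MNable functions span exactly $\mathcal B$. The degree $n$ part of $\mathcal B$ has dimension $n^{1+o(1)}$.

For functions with bounded exponents, such as the Petrie functions, no skewing is needed.

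**Corollary 2.6.** For every $M$ there is an $n_0$ such that $\mathcal B$ contains every homogeneous MNable function of degree at least $n_0$ whose monomials have all exponents at most $M$.

A symmetric power series $F$ has *finite rank* if the series $g^\perp F$, for $g\in\Lambda$, span a finite-dimensional space. Examples are $\sum_np_n$, all products $\prod_i\phi(x_i)$ with $\phi(0)=1$, and their sums and products.

**Corollary 2.7.** Let $F$ be an MNable power series of finite rank. Then there is an $N$ such that each homogeneous component of $F$ agrees with an element of $\mathcal B$ on all monomials in at least $N$ variables.

## 3. Proofs

### 3.1. Proof of Theorem 2.2

Define a ring homomorphism $\psi_{a,b}:\Lambda\to\mathbb Z[u,v]$ by
$$\psi_{a,b}(H)=\frac{1-ut^a}{1-vt^b},$$
and put $U=u^{b'}$ and $V=v^{a'}$. The bases $(h_\lambda)$ and $(m_\lambda)$ are dual, so $\psi_{a,b}$ is the pairing with $\prod_i(1-ux_i^a)/(1-vx_i^b)$. Hence
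$$\psi_{a,b}(g)=u^{i_0}v^{j_0}\,\langle P_{a,b,n}(U/V),\,g\rangle\qquad(g\in\Lambda_n).\tag{3}$$
It therefore suffices to show that $\psi_{a,b}(s_{\lambda/\mu})$ is $0$ or a signed monomial times a power of $V-U$.

Let $J$ be a long interval of integers. Let $\mathbf e_x$ ($x\in J$) be the unit row vectors, with $\mathbf e_x=0$ outside $J$, and define $E$ by $\mathbf e_xE=\mathbf e_{x+1}$. By the Jacobi–Trudi formula, $\psi_{a,b}(s_{\lambda/\mu})$ is a minor of $(1-uE^a)(1-vE^b)^{-1}$, with row set $X$ and column set $Y$, say.

Take the rows indexed by $X$, adjoin the rows $\mathbf e_s$ for $s\in J\setminus Y$, and multiply on the right by $1-vE^b$. Up to sign, the minor becomes the determinant with rows
$$\mathbf e_x-u\,\mathbf e_{x+a}\quad(x\in X),\qquad \mathbf e_s-v\,\mathbf e_{s+b}\quad(s\in J\setminus Y).$$
This is the incidence matrix of a graph on $J$ with edges $x\to x+a$ of weight $u$ and edges $s\to s+b$ of weight $v$. Edges that leave $J$ are half-edges.

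The determinant vanishes unless each component is a tree with one half-edge, or has exactly one cycle and no half-edge. Removing leaves extracts signed monomials. Each cycle contributes, up to sign, the product of the weights of its forward edges minus that of its backward edges.

The map $(i,j)\mapsto ai+bj$ identifies each component with a subgraph of the square grid on the cylinder $\mathbb R^2/\mathbb Z(b',-a')$. A simple closed curve on a cylinder has winding number $0$ or $\pm1$. So each cycle contributes $0$ or a signed monomial times $V-U$. This proves the first claim.

The constant coefficient, the coefficient of $z^m$ and the value at $1$ of a polynomial $\pm z^i(1-z)^j$ of degree at most $m$ all lie in $\{0,\pm1\}$. Its value at $\zeta$ is a sixth root of unity, and $\zeta^r\mapsto\varepsilon_r$ extends to an additive map $\mathcal O\to\mathbb Z$. This proves the second claim. $\square$

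Put
$$Q_{a,b}=UV(V-U)(U^2-UV+V^2),\qquad I=\{g\in\Lambda:\ Q_{a,b}\text{ divides }\psi_{a,b}(g)\text{ for all }a,b\}.$$
Then $I$ is a homogeneous ideal, stable under $\iota$. By (3), it is the orthogonal complement of $\mathcal B$ in $\Lambda$. To prove Theorem 2.4, it suffices to show that for each $c$ there is an $N$ with
$$(h_c^Ng)^\perp f=0\qquad\text{for all } g\in I\text{ and all MNable } f.\tag{4}$$
Indeed, a sufficiently long product $g_1g_2\cdots$ as in the theorem lies in the ideal $(h_1^N,\dots,h_c^N)$.

### 3.2. The quintic relation and the parity rule

Encode a word of degree $k\ge1$ by a string in $\{0,1,*\}^{k-1}$. The letter $*$ separates two ribbons, and $1$ marks an element of a cut set $S$. By (2), three strings that differ in a single position form a triangle.

**Lemma 3.1.** Regard nonzero linear forms $\Lambda_k\to\mathbb C$ as functions on strings. The supports of any two of them intersect. Each support is connected under changes of one letter.

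*Proof.* We prove this for all nonzero functions satisfying the relations (2), by induction on the length of the strings. Fixing the last letter gives three such functions on shorter strings, and at least two of them are nonzero. So two given functions are both nonzero on some common slice, which gives the first claim. The nonzero slices of one function have connected supports that intersect pairwise, which gives the second. $\square$

For homogeneous $f\in\Lambda_{\mathcal O}$, let $A_f=\Lambda_{\mathcal O}/\{g:g^\perp f=0\}$. This ring is torsion-free as an abelian group, and $A_{\sigma^\perp f}=A_f/\operatorname{Ann}(\sigma)$ for homogeneous $\sigma$.

We say that a commutative $\Lambda_{\mathcal O}$-algebra $A$ satisfies the *parity rule* if the following holds.

> **(P)** Let $x,y\in\Lambda_{\mathcal O}$ be homogeneous of the same degree. If each of $x+y$ and $x-y$ is equal in $A$ to $0$ or to a signed word, then $x=0$ or $y=0$ in $A$.

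**Lemma 3.2.** **(a)** If $|\langle f,w\rangle|\le1$ for all words $w$, then $A_f$ satisfies (P).

**(b)** If $f$ is MNable, then every quintic vanishes in $A_f$. In particular, all quintics lie in $I$.

**(c)** If $f$ is MNable and $x,y,w$ is a triangle in which $x,y$ are signed words, then $x^2y^2w=0$ or $x^2y(x^2-yw)=0$ in $A_f$.

*Proof.* **(a)** If $x,y\ne0$ in $A_f$, Lemma 3.1 gives a word $w$ such that $X=\langle f,xw\rangle$ and $Y=\langle f,yw\rangle$ are nonzero elements of $\mathcal O$. Then $|X+Y|^2+|X-Y|^2\ge4$, whereas both terms should be at most $1$.

**(b)** For $D\in\mathcal D$, the number $5\langle f,\kappa D\rangle=\langle f,(x^5+y^5+w^5)D\rangle$ has modulus at most $3$. So it is zero. The second claim follows by Theorem 2.2.

**(c)** The two elements have sum $x^4y$ and difference $\pm(xy^4+\kappa)$. Apply (a) and (b). $\square$

**Lemma 3.3.** The following hold in any algebra satisfying (P).

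**(a)** Let $0<s<t$ and let $w$ be a word. If $wh_s^2h_{t-s}=0$ and $wh_sh_t\ne0$, then $wh_{s+t}=wh_sh_t$.

**(b)** If $0<s<t<t'$ and $h_{t-s}=h_{t'-s}=h_{t'-t}=0$, then $h_sh_th_{t'}=0$.

**(c)** Let $\alpha=\zeta^{\pm1}$ and $\beta\in\{\alpha,\alpha^2\}$. Suppose that $h_j=0$ for $0<j<a$, that $h_{2a}=\alpha h_a^2$, and that $h_{3a}=\beta h_a^3$. Let $k>a$ with $k\ne2a$. If $h_a^4h_{k-a}=h_a^5h_{|k-2a|}=0$, then $h_a^3h_k=0$.

*Proof.* **(a)** Apply (P) to the words $wh_{s+t}$ and $w\,r_{s+t}(\{s,t\})=wh_{s+t}-2wh_sh_t$.

**(b)** Suppose $y=h_sh_th_{t'}\ne0$, and let $n=s+t+t'$. By (a), we have $r_n(S)=h_n-|S|y$ for every $S\subseteq\{s+t,s+t',t+t'\}$. Now (P) gives both $h_n=y$ and $h_n=2y$, a contradiction.

**(c)** Suppose $y=h_a^3h_k\neq0$. Apply (a) to the pairs $\{a,k\}$, $\{2a,k\}$ and $\{2a,k+a\}$, with $w=h_a^2$, $h_a$ and $1$ respectively. This gives
$$h_a^2h_{k+a}=y,\qquad h_ah_{k+2a}=\alpha y,\qquad h_{k+3a}=\alpha y.$$
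In $r_{k+3a}(\{3a,k+a,k+2a\})$, all terms that use the cut $3a$ together with another cut vanish by hypothesis. So this ribbon equals $(1-\alpha-\beta)y$. If $\beta=\alpha$, then (P) fails for the pair $(1-\alpha)y,\ \alpha y$. If $\beta=\alpha^2$, the ribbon is $2\bar\alpha y$, and (P) fails for the pair $\bar\alpha y,\ \bar\alpha y$. $\square$

### 3.3. The homomorphisms that kill all quintics

For $\alpha=\zeta^{\pm1}$, consider the two *exceptional sequences*
$$(c_1,c_2,\dots)=(1,\alpha,\alpha^2,\alpha^3,\dots)\qquad\text{and}\qquad(c_1,c_2,\dots)=(1,\alpha,\alpha,\alpha,\dots).$$
Under $h_j\mapsto c_j$, the following pairs of cut sets give ribbons of degree $j$ whose values are opposite sixth roots of unity. This is checked with (1).

| sequence | degree | cut sets |
|---|---|---|
| first | $j\ge4$ | $\varnothing$ and $\{1,2,3\}$ |
| second | $j=5$ | $\varnothing$ and $\{1,2,3,4\}$ |
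| second | $j=7$ | $\{2\}$ and $\{1,\dots,6\}$ |
| second | $j\ge8$ | $\varnothing$ and $\{2,4,6\}$ |

We call these the *opposite pairs*. A first deviation of $h_j$ from $c_j$ would shift both values by the same amount. So (P) rules it out in these degrees.

**Proposition 3.4.** Let $\chi:\Lambda\to\mathbb C$ be a ring homomorphism with $\chi(H)\neq1$ that kills all quintics. After replacing $\chi$ by $\chi\circ\iota$ if necessary, $\chi$ has one of two types.

**(I)** $\chi(H)=(1-ut^a)/(1-vt^d)$, where $v\ne0$, and either $u=0$ or $d\nmid2a$.

**(II)** $\chi(H)=1+\sum_{j\ge1}c_j(\theta t^a)^j$, where $\theta\ne0$ and $(c_j)$ is exceptional.

*Proof.* The quintic relation forces any two nonzero values on a triangle to have the same sixth power. By Lemma 3.1, all nonzero values of $\chi$ on words of degree $k$ have a common sixth power $\gamma_k$. We have $\gamma_{k+l}=\gamma_k\gamma_l$ whenever $\gamma_k$ and $\gamma_l$ are defined. After rescaling $t$, we may thus assume that every word is sent to $0$ or to a sixth root of unity.

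Now $\chi$ takes values in $\mathcal O$, and (P) holds by the inequality used in Lemma 3.2 (a). We drop $\chi$ from the notation. Any sum or difference of two words has modulus at most $2$.

Let $a>0$ be minimal with $h_a\ne0$, and put $\alpha=h_{2a}/h_a^2$. Both $\alpha$ and $\alpha-1$ have modulus at most $1$, so $\alpha\in\{0,1,\zeta,\bar\zeta\}$. The antipode replaces $\alpha$ by $1-\alpha$. This leaves two cases.

**Case 1: $\alpha=0$.** If $H=1+h_at^a$, then $\chi\circ\iota$ has type I. Otherwise let $b>a$ be minimal with $h_b\ne0$. Then $b\ne2a$, so $0,a,2a$ are distinct modulo $b$. Put $\xi=h_a$ and $v=h_b$.

We show by induction on $k$ that $h_k$ is the coefficient of $t^k$ in $(1+\xi t^a)/(1-vt^b)$. This gives type I with $d=b$. The claim is known for $k\le b$ and for $k=2a$.

*(i) $k\not\equiv0,a,2a\pmod b$.* Lemma 3.3 (b), applied to $a<b<k$, gives $h_k=0$.

*(ii) $k=a+qb$.* Since $h_{qb-a}=0$, Lemma 3.3 (a) gives $h_k=\xi v^q$.

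*(iii) $k=2a+qb$ with $q\ge1$.* We have $r_k(\{a\})=h_k-\xi^2v^q$. Take $S=\{a,2a,b,a+b\}$ if $b\ne3a$, and $S=\{a,3a,5a,7a\}$ if $b=3a$ and $q\ge2$. In both cases (1) gives $r_k(S)=h_k+\xi^2v^q$. So $h_k=0$ by (P).

There remains $b=3a$, $k=5a$. Only multiples of $a$ will occur, so we normalize to $a=\xi=1$. Thus $(h_1,\dots,h_5)=(1,0,v,v,\eta)$. From $r_3(\{1,2\})=v+1$ we get $v\in\{-1,\zeta^{\pm2}\}$. Moreover,
$$r_5(\{1\})=\eta-v,\qquad r_5(\{1,2,3,4\})=\eta+v+1.$$
If $v=-1$, the triangle $h_3^2,\ h_5h_1,\ h_3^2-h_5h_1$ gives $|1-\eta|\le1$. Together with $|1+\eta|\le1$, this forces $\eta=0$. If $v=\zeta^{\pm2}$, the two displayed values force $\eta\in\{0,-1\}$. For $\eta=-1$, the difference $r_6(\{1,3,5\})-h_6=2+v-\bar v$ has modulus $\sqrt7$. So again $\eta=0$.

*(iv) $k=qb$ with $q\ge2$.* By (1),
$$r_{k+a}(\{a+b,2b\})=h_{k+a}-\xi v^q-\xi v^{q-2}h_{2b},$$
$$r_{k+a}(\{a,b,a+b,k\})=h_{k+a}+\xi v^q-2\xi h_k.$$
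If $q\ge3$, then (P), applied to $h_{k+a}$ and the first ribbon, gives $h_{k+a}=\xi v^q$. The second ribbon is then $2\xi(v^q-h_k)$, so $h_k=v^q$.

Let $q=2$. Then $h_{a+2b}=\xi h_{2b}$. This follows from Lemma 3.3 (a) if $h_{2b}\ne0$, and from (P) and the two ribbons if $h_{2b}=0$. Also $h_{2a+b}=0$: this holds by induction if $b>2a$, and if $b<2a$ the argument of (iii) uses only known values. Hence
$$r_{2a+2b}(\{a,b,2a+b,a+2b\})-r_{2a+2b}(\{a+b\})=\xi^2(3v^2-h_{2b}).$$
This has modulus at most $2$, so $h_{2b}=v^2$.

**Case 2: $\alpha=\zeta^{\pm1}$.** Put $\beta=h_{3a}/h_a^3$. The ribbons of degree $3a$ show that $\beta$, $\beta-\alpha$ and $\beta-2\alpha+1$ have modulus at most $1$. So $\beta\in\{\alpha,\alpha^2\}$. By Lemma 3.3 (c) and induction, $h_k=0$ whenever $a\nmid k$. We may therefore take $a=h_1=1$.

If $\beta=\alpha^2$, the opposite pairs force the first exceptional sequence. So let $\beta=\alpha$. The ribbons $h_4$, $h_4-\alpha$ and $h_4-\alpha^2$ give $h_4\in\{0,\alpha,\alpha^2\}$.

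Suppose $h_4=0$. We claim that $h_6=h_5$. If $h_5\ne0$, this is Lemma 3.3 (a). If $h_5=0$, apply (P) to $r_6(\{3\})=h_6-\alpha^2$ and $r_6(\{1,4\})=h_6+\alpha^2$. Now
$$r_6(\{2,4\})+r_6(\{1,2,4,5\})=(h_6-1)+(h_6-2h_5-1-\alpha)=-2-\alpha$$
has modulus $\sqrt7$, which is impossible.

The antipode, followed by $t\mapsto-t$, turns $(1,\alpha,\alpha,\alpha^2)$ into $(1,\bar\alpha,\bar\alpha,\bar\alpha)$. So we may assume $h_4=\alpha$. The opposite pair in degree $5$ gives $h_5=\alpha$.

Write $h_6=\alpha+\eta$. The cut sets $\varnothing$, $\{1\}$ and $\{2,4\}$ give the values $\eta+\alpha$, $\eta$ and $\eta+\bar\alpha$, so $\eta\in\{0,-1\}$. If $\eta=-1$, then $r_7(\{1,2,5,6\})-h_7=3-2\alpha$ has modulus $\sqrt7$. Hence $h_6=\alpha$, and the remaining opposite pairs force the second exceptional sequence. $\square$

### 3.4. A criterion for the vanishing of $I$

Fix $d\ge1$. From now on, $v$ also denotes $h_d$. Define $u_s\in\Lambda_s$ by
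$$(1-vt^d)\,H(t)=1-\sum_{s\ge1}u_st^s.$$
Thus $u_s=vh_{s-d}-h_s$ for $s\geq1$, and $u_d=0$. We put $u_s=0$ for $s\le0$.

**Lemma 3.5.** Let $f$ be homogeneous and MNable. If $u_xu_y=0$ in $A_f$ for all $x\ne y$, then $I$ vanishes in $A_f$.

*Proof.* Write $g\in I$ as a polynomial in $v$ and the $u_s$. Its part free of the $u_s$ is $\psi_{s,d}(g)(0,v)=0$. So in $A_f$ we have
$$g=\sum_{s\ne d}\psi_{s,d}(g)(u_s,v).\tag{5}$$
It thus suffices to show that $Q_{s,d}(u_s,v)=0$ for all $s\ne d$.

We exhibit a triangle whose values under $\psi_{s,d}$ are $U$, $V$ and $V-U$ up to sign, and which has a member killed by $\psi_{s',d}$ for all $s'>s$.

If $d\mid s$, take $h_s,\ h_dh_{s-d},\ r_s(\{d\})$. The last member is the one killed.

If $d\nmid s$, let $L=\operatorname{lcm}(s,d)$ and $S=\{s,2s,\dots,L-s\}$. Take $r_L(S),\ r_L(S\setminus\{s\}),\ h_sr_{L-s}(S)$. Since
$$1-\sum_{j\ge1}r_{js}(\{s,2s,\dots,js\})\,t^j=\Big(\sum_{j\ge0}h_{js}t^j\Big)^{-1}\ \longmapsto\ \frac{1-Vt^{L/s}}{1-ut}$$
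under $\psi_{s,d}$, the three values are $V-U$, $V$ and $U$. Moreover, $\psi_{s',d}(h_s)=0$ for $s'>s$.

The quintic of this triangle lies in $I$ and vanishes in $A_f$. By (5), it follows that $Q_{s,d}(u_s,v)$ lies in the ideal generated by the $Q_{s',d}(u_{s'},v)$ with $s'<s$. Induction on $s$ finishes the proof. $\square$

### 3.5. Proof of Theorem 2.4: passing to a limit

Suppose that (4) fails for some $c$. For each $N$, choose a homogeneous MNable $f_N$ and a homogeneous $g_N\in I$ such that $h_c^Ng_N\ne0$ in $A_N:=A_{f_N}$.

Let $R$ be the ultraproduct of the $A_N$ over a nonprincipal ultrafilter. "Almost all" will refer to this ultrafilter. Let $g=(g_N)\in R$.

The annihilator of $g$ contains no element $mh_c^j$ with $0\ne m\in\mathbb Z$. So it lies in a prime ideal $\mathfrak p$ that contains none of these elements. We shall reach a contradiction by finding an element outside $\mathfrak p$ that kills $g$.

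The image of $\Lambda_{\mathcal O}$ in $R/\mathfrak p$ is a countable domain of characteristic zero. Embedding it in $\mathbb C$ over $\mathcal O$ gives a homomorphism $\chi$ as in Proposition 3.4. After applying $\iota$ to all the data if necessary, $\chi$ has type I or II.

Let $\Sigma$ be the set of words of $\Lambda$ on which $\chi$ is nonzero, and put $R'=R[\Sigma^{-1}]$. Lemma 3.2 (c) gives the following vanishing rule.

> **(V)** Let $x,y,w$ be a triangle in which $x,y$ are signed words. If $\chi(x)\ne0$ and $\chi(w)=0$, then $w=0$ in $R'$.

Let $\mathbb Z^*$ be the ultrapower of $\mathbb Z$. We call the elements of $\mathbb Z\subset\mathbb Z^*$ *ordinary*. The elements $h_k$, $u_k$ and $r_k(S)$ of $R$ make sense for $k\in\mathbb Z^*$ and finite $S\subset\mathbb Z^*$. Rule (P) holds in $R$ in all degrees from $\mathbb Z^*$, because it holds in each $A_N$. As $\Sigma$ consists of words, (P) holds in $R'$ as well.

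### 3.6. Proof of Theorem 2.4: type I

Take $d$ as in Proposition 3.4 and work in $R'$. The indices $s$ with $d\nmid s$ and $\chi(h_s)\ne0$ lie in at most one class modulo $d$, and this class is not its own negative. For ordinary positive indices we obtain:

- **(L1)** $h_{jd}=v^j$.
- **(L2)** $h_sh_t=0$ if $d\mid s+t$ and $d\nmid s$.
- **(L3)** $h_sh_th_{t'}=0$ if $d$ divides $s+t+t'$ but none of $s,t,t'$, and $\chi(h_sh_th_{t'})=0$.

The first two follow from (V) for the triangles $h_k,\ r_k(\{s\}),\ h_sh_{k-s}$. For the third, let $k=s+t+t'$. By (L2), the triangle $r_k(\{s+t\}),\ r_k(\{s,s+t\}),\ h_sr_{k-s}(\{t\})$ has first member $h_k$ and last member $-h_sh_th_{t'}$. So (V) applies again.

The element $v$ is a unit. We omit its powers, which are determined by homogeneity. Write $x\approx y$ if $x-y$ is an ordinary multiple of $d$. By (L1) and (L2), we have $u_s=0$ if $s\approx0$, and $u_su_t=0$ if $s+t\approx0$. For $l\not\approx0$ and ordinary $\beta\ge1$, telescoping gives
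$$h_l-h_{l-\beta d}=-W_\beta(l),\qquad\text{where }W_\beta(l)=\sum_{0\le j<\beta}u_{l-jd}.\tag{6}$$

We prove three claims, with indices in $\mathbb Z^*$.

**Claim 1.** *If $u_n\ne0$, $u_q\ne0$ and $n\approx q$, then $n=q$.*

Otherwise choose such a pair with $q=n+\beta d$ and $\beta\ge1$ minimal. By (6), we have $r_q(\{\beta d\})=-u_q$ and $r_n(\{\beta d\})=-u_n$. By (L1) and (L2), we have $r_{\beta d}(\{\beta d-n\})=1$. So (2) gives $r_q(\{\beta d,n\})=u_n-u_q$. On the other hand, $r_q(\{(\beta+1)d\})=-u_n-u_q$. This contradicts (P).

**Claim 2.** *If $u_xu_y\ne0$, then $u_q=0$ for all $q\approx x+y$.*

**Claim 3.** *If $u_xu_y\ne0$, then $x=y$.*

We prove these in order, using one construction. Put $n=x+y$ and $\mu=u_xu_y$. None of $x,y,n$ is $\approx0$.

- For Claim 2, suppose that $\nu:=u_q\neq0$ for some $q\approx n$.
- For Claim 3, suppose that $x\ne y$, and put $q=n$ and $\nu=\mu$. Here $x\not\approx y$ by Claim 1.

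Let $m=\max(n,q)$, and define $\delta_0$ by $n+\delta_0d=m+d$. Choose an ordinary $\beta>\delta_0$ with $k:=q+\beta d>m$. Then choose an ordinary $\gamma\ge\beta$ with $n+\gamma d>k$. For $\delta\in\{0,\delta_0\}$, put
$$S_\delta=\{\beta d,\ x+\delta d,\ x+\gamma d\}.$$
For Claim 3, add the pair $y,\ y+\beta d$ to $S_\delta$.

We assert that the values of $r_l(S_\delta)$ at these points $l$, in the order listed, are
$$1,\qquad -u_x,\quad u_x,\qquad -u_y,\quad u_y.$$
We check this by (1), going through $S_\delta$ from its smallest element upwards. By (6), the contributions to $r_l(S_\delta)$ are as follows.

- The term $h_l$ and the cut $\beta d$ together contribute $-W_\beta(l)$ if $l\not\approx0$.
- The pair at $x$ contributes $-u_xW_{\gamma-\delta}(l-x-\delta d)$ if $l\not\approx x$.
- The pair at $y$, when present, contributes $-u_yW_\beta(l-y)$ if $l\not\approx y$.

At $l=\beta d$, both pairs contribute $0$ by (L2). If both pairs are present, neither contributes at the points of the other, by Claim 2. Finally, Claim 1 gives $W_\beta(x+\delta d)=u_x$ and $W_\beta(x+\gamma d)=0$, and likewise for $y$. The assertion follows.

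The same formulas give, for $l\approx n$,
$$r_l(S_\delta)=-\nu\,[\,q\le l<k\,]-\mu\,[\,n+\delta d\le l<n+\gamma d\,],$$
where brackets denote truth values. In particular, $r_m(S_0)=-\mu-\nu$. For $S=S_{\delta_0}$, we get $r_m(S)=-\nu$ and $r_k(S)=-\mu$. Hence (2) yields
$$r_k(S\cup\{m\})=-\mu+\nu\,r_{k-m}(S-m).$$

We show that $\nu$ kills each term of $r_{k-m}(S-m)$ that has a cut. The first factor of such a term is $h_s$, where $s\approx-n$ or $s\approx-y$, or, in Claim 3 only, $s\approx -x$. The corresponding number $n$, $y$ or $x$ is then ordinary.

- If $s\approx-n$, then $\nu h_s=0$. For Claim 2 this is (L2). For Claim 3 it is (L3), since $x\not\equiv y\pmod d$.
- For Claim 3 with $s\approx-x$ or $s\approx-y$, we have $\nu h_s=0$ by (L2).
- For Claim 2 with $s\approx-y$, look at the last cut. If it comes from the pair at $x$, the last factor has index $\approx y$, and (L2) kills the term. Otherwise the term is $\pm h_sh_th_{t'}$ with $t\approx-x$ and $t'\approx n$. Here $\chi(h_s)=0$, because $h_su_y=0$ shows that $h_s$ is not a unit. So (L3) kills the term.

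Thus $r_k(S\cup\{m\})=\nu-\mu$. Together with $v^{(k-m)/d}r_m(S_0)=-\mu-\nu$, this contradicts (P). Claims 2 and 3 are proved.

We now return to the rings $A_N$. Choose elements $\sigma_1\mid\sigma_2\mid\cdots$ of the countable monoid $\Sigma$ such that each element of $\Sigma$ divides one of them. Let $E_j$ be the set of $N$ for which $\sigma_ju_xu_y\ne0$ in $A_N$ for some $x\ne y$.

Suppose that every $E_j$ belongs to the ultrafilter. For almost all $N$, take the largest $j\le N$ with $N\in E_j$, and a pair witnessing this. These pairs define $x\ne y$ in $\mathbb Z^*$ with $u_xu_y\ne0$ in $R'$, contrary to Claim 3.

So there is a $\sigma\in\Sigma$ such that Lemma 3.5 applies to the MNable function $\sigma^\perp f_N$ for almost all $N$. Hence $\sigma g=0$. Since $\sigma\notin\mathfrak p$, this is the desired contradiction.

### 3.7. Proof of Theorem 2.4: type II

Now all $h_{ja}$ with $j$ ordinary are units of $R'$, and so is $h_{2a}-h_a^2$. By (V), we have $h_sh_{ja-s}=0$ whenever $a\nmid s$.

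First we show that $h_k=0$ in $R'$ for $0<k<a$. Suppose not. Lemma 3.3 (a) gives $h_{k+ja}=h_kh_{ja}$, and then $h_{k+(i+j)a}=h_kh_{ia}h_{ja}$ for $0\le i<j$. Therefore
$$h_kh_{2a}h_{3a}=h_kh_ah_{4a}=h_kh_a^2h_{3a}.$$
Cancelling units gives $h_k=0$, a contradiction.

Put $\tau_0=h_{2a}-\bar\alpha h_a^2$. The quintic of the triangle $h_a^2,\ h_{2a},\ r_{2a}(\{a\})$ gives $\tau_0(h_{2a}-\alpha h_a^2)=0$ in $R'$. For the first exceptional sequence, (V) gives $h_ah_{3a}=h_{2a}^2$. For the second, it gives $h_{ja}=h_ah_{(j-1)a}$ for $j\ge3$.

Hence there is a $\sigma\in\Sigma$ such that $\tau=\sigma\tau_0$ kills the following elements of $R$:
$$h_k\quad(0<k<a),\qquad\qquad h_{ja}-c_jh_a^j\quad(1\le j\le j_0).$$
Here $j_0=3$ for the first sequence and $j_0=6$ for the second. For almost all $N$, these elements vanish in $A=A_N/\operatorname{Ann}(\tau)$. Fix such an $N$.

For a word $w$, put $X=\langle f_N,\sigma h_a^2w\rangle$ and $Y=\langle f_N,\sigma h_{2a}w\rangle$. The numbers $X$, $Y$ and $X-Y$ all lie in $\{0,\pm1\}$. So $\langle\tau^\perp f_N,w\rangle=Y-\bar\alpha X$ has modulus at most $1$. By Lemma 3.2 (a), the ring $A$ satisfies (P).

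We claim that in $A$, for every $k\ge1$,
$$h_a^3h_k=\begin{cases}c_jh_a^{j+3}&\text{if }k=ja,\\ 0&\text{if }a\nmid k.\end{cases}\tag{7}$$
Let $k$ be a smallest counterexample. If $k=ja$ and $h_a^{j+3}\ne0$, then $j>j_0$. An opposite pair of degree $j$, dilated by $a$ and multiplied by $h_a^3$, then contradicts (P). Otherwise the right side of (7) is zero, and minimality gives $h_a^4h_{k-a}=h_a^5h_{|k-2a|}=0$. Lemma 3.3 (c) shows that the left side is zero too. This proves (7).

The specialization $H\mapsto1+\sum_jc_jt^{ja}$ is $\psi_{a,a}$ at $(u,v)=(\alpha^2,\alpha)$, or $\psi_{2a,a}$ at $(u,v)=(\bar\alpha,1)$. In both cases $U^2-UV+V^2=0$, so it kills $I$. By (7), it follows that $h_a^3g_N=0$ in $A$.

Thus $\tau h_a^3g=0$ in $R$. But $\chi(\tau h_a^3)\ne0$, so $\tau h_a^3\notin\mathfrak p$. This contradiction completes the proof of Theorem 2.4. $\square$

### 3.8. Proofs of the corollaries

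*Proof of Corollary 2.5.* Stable functions lie in $\mathcal B$ by Theorem 2.4. Conversely, we check with (3) that all basic functions are stable.

If $a\ne b$, then $\psi_{a,b}(h_b)=v$, so $h_b^\perp P_{a,b,n+b}=P_{a,b,n}$. If $a=b$, then $h_a^\perp P_{a,a,n+a}=(1-z)P_{a,a,n}$; note that $1-\zeta$ is a sixth root of unity and that $P_{a,a,n}(1)=0$ for $n>0$. These identities handle all basic functions except $T_m$. For $T_m$, use
$$h_a^\perp\big(e_{i+1}[p_a]\,h_j[p_b]\big)=e_i[p_a]\,h_j[p_b]\qquad(j<a').$$

By the divisor bound, the equation $ai+bj=n$ has at most $n^{1+o(1)}$ solutions in positive integers $a,i,b,j$. Each pair $(a,b)$ contributes boundedly many basic functions. Pairs without such a solution contribute only combinations of the $h_{n/d}[p_d]$ and $e_{n/d}[p_d]$ with $d\mid n$. This gives the upper bound on the dimension. The independent functions $p_ap_{n-a}$ with $0<a<n/2$ give the lower bound. $\square$

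*Proof of Corollary 2.6.* Such a function $f$ is killed by $h_k^\perp$ for all $k>M$. The image of $I$ in $\mathbb Q[h_1,\dots,h_M]$ has finitely many homogeneous generators. Take $N$ from Theorem 2.4 with $c=M$. In sufficiently large degrees, this image lies in its own product with $(h_1,\dots,h_M)^N$. So $f$ is orthogonal to $I$. $\square$

*Proof of Corollary 2.7.* The algebra $B=\Lambda_{\mathbb Q}/\{g:g^\perp F=0\}$ is finite-dimensional. The image $\mathfrak m$ of the ideal $(h_1,h_2,\dots)$ is therefore generated by finitely many $h_k$. For large $N$ we have $\mathfrak m^N=\epsilon B$ with $\epsilon$ idempotent, and Theorem 2.4 gives $\epsilon I=0$ in $B$.

Write $F=\epsilon^\perp F+(1-\epsilon)^\perp F$. The first summand is orthogonal to $I$, so its components lie in $\mathcal B$. The second is orthogonal to every $h_\lambda$ with at least $N$ parts, so its monomials involve fewer than $N$ variables. $\square$

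## 4. Final remarks

### 4.1. Removing the skewing

Theorem 2.4 is not a complete classification. It gives no information about monomials in few variables, and the use of an ultraproduct gives no value for $N$. We do not know whether $N$ can be chosen independently of $c$, or whether every MNable function lies in $\mathcal B$.

### 4.2. Combinations of basic functions

Some combinations of basic functions are again MNable; Grinberg's example $h_n-G(k,n)$ from [G2] is one. We have not determined which elements of $\mathcal B$ are MNable. For stable functions, Corollary 2.5 reduces this question to a space of dimension $n^{1+o(1)}$, whereas the rank of $\Lambda_n$ is the number of partitions of $n$.

## References

[CCEFY] Y.-J. Cheng, M.-C. Chou, S.-P. Eu, T.-S. Fu, J.-C. Yao, *On signed multiplicities of Schur expansions surrounding Petrie symmetric functions*, arXiv:2206.14023.

[DLT] J. Désarménien, B. Leclerc, J.-Y. Thibon, *Hall–Littlewood functions and Kostka–Foulkes polynomials in representation theory*, Sém. Lothar. Combin. 32 (1994).

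[DW] S. Doty, G. Walker, *Modular symmetric functions and irreducible modular representations of general linear groups*, J. Pure Appl. Algebra 82 (1992), 1–26.

[FM] H. Fu, Z. Mei, *Truncated homogeneous symmetric functions*, Linear Multilinear Algebra 70 (2022), 438–448.

[G1] D. Grinberg, *Petrie symmetric functions*, Algebr. Comb. 5 (2022), 947–1013; arXiv:2004.11194.

[G2] D. Grinberg, *The Petrie symmetric functions*, Sém. Lothar. Combin. 84B (2020), Art. 61.

[GW] M. Gordon, E. M. Wilkinson, *Determinants of Petrie matrices*, Pacific J. Math. 51 (1974), 451–453.

[JJL] E. Y. Jin, N. Jing, N. Liu, *On a Pieri-like rule for the Petrie symmetric functions*, arXiv:2406.00581.

[KP] D. S. Krotov, V. N. Potapov, *On the cardinality spectrum and the number of Latin bitrades of order 3*, Probl. Inf. Transm. 55 (2019).

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

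[Q] M. Qu, *Schur positivity of nabla on Petrie symmetric functions*, arXiv:2607.06351.

[R] A. Ram, *A Frobenius formula for the characters of the Hecke algebras*, Invent. Math. 106 (1991), 461–488.

[W] G. Whittle, *On matroids representable over GF(3) and other fields*, Trans. Amer. Math. Soc. 349 (1997), 579–603.

[WEKS] S. Wu, S.-P. Eu, K.-H. Ku, Y.-S. Shih, *Combinatorial proofs of Petrie Pieri rule and Plethystic Pieri rule*, arXiv:2509.16872.
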